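\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\vac}{|0\rangle}

\begin{document}
\title{The universal $N=1$ supersymmetric $\cW_\infty$-algebra}
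\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Candu and Vollenweider that the $N=1$ superconformal
algebras with two generators in each even weight and one in each half-integer weight
$\geq\frac32$ form a two-parameter family. We construct the family, and show that its
generic member is determined by its two parameters and its character. The proof uses
no computer calculation. We then identify the supersymmetric affine cosets of the
hook-type SUSY W-algebras of orthosymplectic type as one-parameter quotients, and
obtain dualities of Feigin--Frenkel type among them.
\end{abstract}
\maketitle

\section{Introduction}

A $\cW_\infty$-algebra is a vertex algebra with infinitely many strong generators
and two free parameters, whose quotients along special curves are W-algebras or their
cosets. Such algebras are the symmetries of minimal model holography \cite{GG}. They
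are also a tool for proving isomorphisms, since a simple quotient is determined by its
curve. The algebra of type $W(2,3,4,\dots)$ was constructed in \cite{Lin} and its
even spin analogue in \cite{KL}. The former led to the proof in \cite{CL} of the
Gaiotto--Rap\v{c}\'ak triality \cite{GR} for the simple Y-algebras. Recently the
$N=2$ algebra was constructed in \cite{CKLSS1}, and was used there and in
\cite{CKLSS2} to prove dualities predicted in \cite{PR}.

This paper concerns the $N=1$ algebra, which appears in the holographic duality of
\cite{CHR}. Its generating type is
\begin{equation}\label{eq:type}
W\big(2^2,4^2,6^2,\dots;\ \tfrac32,\tfrac52,\tfrac72,\dots\big),
\end{equation}
and a vertex algebra freely generated of this type has character
\begin{equation}\label{eq:chi}
\chi(q)=1+q^{3/2}+2q^2+2q^{5/2}+2q^3+5q^{7/2}+9q^4+10q^{9/2}+12q^5+\cdots.
\end{equation}
In 2013, Candu and Vollenweider \cite{CV} solved the first few Jacobi identities by
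computer. They conjectured that the $N=1$ superconformal algebras of type
\eqref{eq:type} depend on exactly one parameter besides the central charge. Assuming
this, they identified several W-algebras and cosets with each other. To our knowledge,
neither existence nor uniqueness has been proved.

We use parameters $\lambda,\rho$ with $\rho\neq0,1$, and set
\begin{equation}\label{eq:param}
h_+=1-\frac{\lambda}{2},\qquad h_-=\frac{1+\lambda}{2},\qquad
C=1+\frac{\lambda(1-\lambda)}{\rho(\rho-1)},\qquad c_\pm=Ch_\pm .
\end{equation}
The total central charge is $c=c_++c_-=\frac32C$.
Let $R_0=\CC[\lambda,\rho,\rho^{-1},(\rho-1)^{-1}]$.

\begin{theorem}[Existence]\label{thm:A}
There is an $N=1$ superconformal vertex algebra $\cW^{N=1}_\infty$ over $R_0$, with
weight zero space $R_0$, generated by its superconformal vector $G$ and two commuting
Virasoro vectors $L^\pm$ of central charges $c_\pm$. Over the fraction field of $R_0$
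it is simple and freely generated of type \eqref{eq:type}. The simple quotient
$\cW_{\lambda,\rho}$ of its specialization at $(\lambda,\rho)$ satisfies
\[
\cW_{\lambda,\rho}\simeq\cW_{1-\lambda,\rho}\simeq\cW_{\lambda,1-\rho},
\]
and it is freely generated of type \eqref{eq:type} outside a countable union of curves.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:B}
Let $A$ be an $N=1$ vertex operator algebra whose character agrees with $\chi(q)$
through $q^5$. Suppose that its conformal vector is the sum of two commuting Virasoro
vectors of central charges $c_\pm$, where $(\lambda,\rho)$ satisfies the explicit
inequalities of Definition \ref{def:adm}. Then the subalgebra generated by
$A_{3/2}\oplus A_2$ has simple quotient $\cW_{\lambda,\rho}$. If moreover $A$ has
character $\chi(q)$ and $(\lambda,\rho)$ lies outside the curves of Theorem
\ref{thm:A}, then $A\simeq\cW_{\lambda,\rho}$.
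\end{theorem}

The splitting of the conformal vector is automatic for generic parameters (Remark
\ref{rem:CV}), so these two theorems prove the conjecture of \cite{CV}. Theorem
\ref{thm:B} assumes neither simplicity nor any form of the OPEs.

In the second part of the paper we find quotients of $\cW^{N=1}_\infty$. For
$d\in\ZZ_{\geq0}$ and $e\in\ZZ$, we define in Section \ref{sec:Y} an algebra
$\cY^\psi(d,e)$. It is an orbifold of the SUSY affine coset of a hook-type SUSY
W-algebra of orthosymplectic type, and $\psi$ is the shifted level up to sign. We
always leave out the degenerate labels $(d,e)=(0,0),(0,-1),(1,1)$.

\begin{theorem}[Truncations and dualities]\label{thm:C}
For generic $\psi$ we have $\cY^\psi(d,e)\simeq\cW_{\lambda,\rho}$, where
\begin{equation}\label{eq:curve}
\rho=\frac{\psi}{\psi-1},\qquad \lambda=-d\rho-e(1-\rho).
\end{equation}
Consequently, for $d,e\geq0$,
\[
\cY^\psi(d,e)\simeq\cY^{1/\psi}(e,d),\qquad
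\cY^\psi(d,-e-1)\simeq\cY^{1/\psi}(e,-d-1).
\]
\end{theorem}

The cases $e=0$ are the coset realizations predicted in \cite{CV}; see Corollary
\ref{cor:principal}.

The constructions in \cite{Lin,KL,CKLSS1} start from a computer solution of the Jacobi
identities of low weight. Our uniqueness proof is different. Counting dimensions
produces a weight $4$ field in the commutant of each $L^\pm$, and shows that $G$ has
null vectors for both fields. The null vectors give a recursion with a cubic indicial
polynomial for the series $G(z)G$. Together with skew-symmetry, this determines every
OPE.

Several ideas are borrowed. Null vectors of minimal representations were used in
\cite{GG,CV} to fix the parameters of $\cW_\infty$-algebras. The picture of an algebra
glued from two $\cW_\infty$-algebras along a bifundamental field comes from
\cite{GLPZ,PR,Pro}. We study cosets through large level limits as in \cite{CL}, and we
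interpolate in Deligne's category \cite{Del}, as was done for affine algebras in
\cite{Eti,Rie}. The supersymmetry of our cosets comes from \cite{LSS}.

We do not classify the algebras on the curves excluded from Theorem \ref{thm:B}. We
also do not claim that \eqref{eq:curve} lists all truncation curves.

\section{Vertex algebras with two Virasoro vectors}\label{sec:prelim}

\subsection{Conventions}
An \emph{$N=1$ vertex operator algebra} (VOA) over a field $\FF\supset\CC$ is a vertex
superalgebra $A=\bigoplus_{n\in\frac12\ZZ_{\geq0}}A_n$ with $\dim A_n<\infty$,
$A_0=\FF\vac$ and $A_n$ of parity $2n$, together with a superconformal vector
$G\in A_{3/2}$. Thus $L=\frac12G_{(0)}G$ is the conformal vector, and
$G_{(2)}G=C=\frac23c$. For $a\in A_\Delta$ we write $a_n=a_{(n+\Delta-1)}$.

All our $N=1$ VOAs have $A_{1/2}=A_1=0$ and $A_{3/2}=\FF G$. Then $A_2$ is a
commutative algebra under $a\circ b=\frac12a_{(1)}b$, with unit $L$ and associative form
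$(a,b)=a_{(3)}b$. Its idempotents are Virasoro vectors, and orthogonal idempotents
commute. For $V\in A_2$, define $\eta$ by $V_0G=\eta G$. The commutator formula gives
\[
V_{(3)}G_{(0)}G=(V_{-1}G)_{(3)}G+3\eta C,\qquad
0=V_{(1)}G_{(2)}G=(V_{-1}G)_{(3)}G+2\eta C .
\]
Therefore
\begin{equation}\label{eq:eta}
(V,L)=\tfrac12\eta C .
\end{equation}

\subsection{Markings}
A \emph{marking} of $A$ with parameters $(\lambda,\rho)\in\FF^2$ is a decomposition
$L=L^++L^-$ into commuting Virasoro vectors with the central charges $c_\pm$ of
\eqref{eq:param}. If $C\neq0$, then $L^\pm_0G=h_\pm G$ by \eqref{eq:eta}. The
operators $\partial_\pm=L^\pm_{-1}$ are commuting derivations with sum $\partial$. The
\emph{biweight} of a joint eigenvector of $L_0^+,L_0^-$ is its pair of eigenvalues.

A \emph{word} is a product of modes of $G,L^+,L^-$ applied to $\vac$. Suppose these
three vectors generate $A$. Then a homogeneous vector lies in the maximal graded ideal
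exactly when it is killed by every product of their modes that lowers its weight to $0$.
Hence the simple quotient of $A$ is determined by the values of the words of weight $0$.

\begin{definition}\label{def:adm}
The parameters $(\lambda,\rho)$ are \emph{admissible} if $2\rho$, $\rho+\lambda$,
$\rho-\lambda$ are not integers and, for both pairs $(\mathsf c,h)=(c_\pm,h_\pm)$,
\[
\lambda(1-\lambda)\,\mathsf c\,(5\mathsf c+22)\,
\big(16h^2+2(\mathsf c-5)h+\mathsf c\big)\big(3h^2+(\mathsf c-7)h+\mathsf c+2\big)\neq0 .
\]
Let $R$ be the localization of $R_0$ at these two products and at $2\rho-n$,
$\rho\pm\lambda-n$ for $n\in\ZZ$. An \emph{admissible algebra} is a marked $N=1$ VOA
with admissible parameters whose character agrees with $\chi(q)$ through $q^5$.
\end{definition}

By the Kac determinant formula, the Shapovalov form is then nondegenerate on the
Virasoro vacuum modules through weight $5$, and on the Verma modules of highest weight
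$(c_\pm,h_\pm)$ through level $3$.

\begin{remark}\label{rem:CV}
The parameters of \cite{CV} are $c$ and $n_2=(V,V)$, where $V\perp L$ is normalized by
$V_{(1)}V\in V+\CC L$. Off a curve in the $(c,n_2)$-plane the algebra $A_2$ is
semisimple, so $L$ splits. Then $V$ is a multiple of $h_-L^+-h_+L^-$, and
\[
n_2=\frac{c\,h_+h_-}{8(h_+-h_-)^2}.
\]
The map $(\lambda,\rho)\mapsto(c,n_2)$ is dominant, and its generic fibres are the orbits
of $\lambda\mapsto1-\lambda$, $\rho\mapsto1-\rho$. As a check, the curve
\eqref{eq:curve} for $(d,e)=(2,-1)$ becomes $8(5c+6)^2n_2=c(15-c)(4c+21)$. This is
where the weight $\frac72$ generator becomes null in \cite[(2.19)]{CV}.
\end{remark}

\section{Reconstruction from low weights}\label{sec:rec}

\begin{theorem}\label{thm:rec}
Let $A$ be a finite direct product of admissible algebras, possibly over different
fields, regarded as a vertex algebra over $R$. The $R$-subalgebra generated by
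$G,L^+,L^-$ has weight zero space $R\vac$, and it has a strong generating set with the
weights \eqref{eq:type}.
\end{theorem}

The proof consists of the following steps.
\begin{enumerate}[]
\item (Step 1) Find weight $4$ fields $W^\pm$ and compute their action on $G$.
\item (Step 2) Derive a recursion for the coefficients of $G(z)G$.
\item (Step 3) Describe the algebra generated by $L^\pm,W^\pm$, and its action on $G$.
\item (Step 4) Show that the OPEs of the odd generators close.
\end{enumerate}
In Steps 1 and 2, $A$ is a single admissible algebra. The identities obtained there have
coefficients in $R$ that do not depend on $A$, so they also hold in products. We state
them for the sign $+$, writing $\ell_n=L^+_n$, $h=h_+$, $\mathsf c=c_+$ and $W=W^+$.
The same statements hold for the sign $-$.

\subsection{(Step 1)}

\begin{lemma}\label{lem:W}
There is a highest weight vector $W\in A_4$ for $L^\pm$, of biweight $(4,0)$ and with
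$\partial_-W=0$, such that $W_nG=0$ for $n>0$ and
\begin{equation}\label{eq:null}
\begin{gathered}
W_0G=huG,\qquad W_{-1}G=2u\ell_{-1}G,\qquad W_{-2}G=(a_1\ell_{-1}^2+a_2\ell_{-2})G,\\
W_{-3}G=(b_1\ell_{-1}^3+b_2\ell_{-2}\ell_{-1}+b_3\ell_{-3})G .
\end{gathered}
\end{equation}
Here $u,a_i,b_i\in R$ do not depend on $A$, and $b_1=1$, $b_3-a_2=\rho(\rho-1)$.
\end{lemma}

\begin{proof}
Since $A_1=0$, the even part of $A$ has an invariant bilinear form \cite{Li}. The
subalgebra $\mathcal T$ generated by $L^\pm$ has dimensions $1,0,2,2,5,6$ in weights
$0,\dots,5$, and the form is nondegenerate on these spaces. By \eqref{eq:chi}, the
complement $\mathcal T^\perp$ is zero in weights $\leq3$, and has dimensions $4$ and $6$
in weights $4$ and $5$. So $P=\mathcal T^\perp\cap A_4$ is killed by all $L^\pm_n$ with
$n>0$, and the map
\[
P\oplus P\to\mathcal T^\perp\cap A_5,\qquad (x,y)\mapsto\partial_+x+\partial_-y
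\]
has a kernel of dimension at least $2$.

Let $(x,y)$ lie in the kernel. Applying $L_1^\pm$ gives $L_0^+x=L_0^-y=0$. Then
$\partial_+x$ and $\partial_-y$ have the different biweights $(1,4)$ and $(4,1)$, so both
vanish. Let $P^+\subset P$ be the space of vectors of biweight $(4,0)$ killed by
$\partial_-$, and define $P^-$ similarly. We have shown that
$\dim P^++\dim P^-\geq2$.

The tensor product of the two Verma modules has dimensions $1,2,5,10$ at levels
$0,\dots,3$, and has no singular vectors at levels $1,2,3$. By \eqref{eq:chi} it is
identified with the odd part of $A$ through weight $\frac92$. The modes of any
$W\in P^+$ commute with $L_0^-$, so \eqref{eq:null} holds with some coefficients in
$\FF$. The factor $2u$ comes from $[\ell_m,W_n]=(3m-n)W_{m+n}$. Applying $\ell_1$ and
$\ell_2$ to the last two formulas gives
\begin{gather*}
(4h+2)a_1+3a_2=10u,\qquad 6ha_1+(4h+\tfrac{\mathsf c}2)a_2=8hu,\\
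2(h+1)b_1+b_2=2a_1,\qquad hb_2+2b_3=3a_2,\qquad
(18h+6)b_1+(4h+4+\tfrac{\mathsf c}2)b_2+5b_3=18u .
\end{gather*}
Put $g=b_3-a_2$. Then $a_1=(h+1)b_1+\frac12b_2$, $a_2=hb_2+2g$ and $b_3=hb_2+3g$.
Eliminating $u$ from the other three equations yields
\[
(\mathsf c-h)g=h(2h-1)(2-2h)b_1,\qquad
\tfrac12(5\mathsf c+22)b_2=(36h^2-36h-12)b_1-21g .
\]
Since $\mathsf c=Ch$ and $(2h-1)(2-2h)=\lambda(1-\lambda)$, the first relation says that
$g=\rho(\rho-1)b_1$. Hence every coefficient is a fixed element of $R$ times $b_1$.

If $b_1=0$, then $W$ commutes with $G$, hence with $L$, and so $W=0$. Thus $b_1$ is an
injective functional on $P^+$, and likewise on $P^-$. Both spaces are therefore lines,
and we can normalize $b_1=1$.
\end{proof}

The fields $L^+,W^+$ commute with $L^-,W^-$, because the first two are killed by
$\partial_-$ and the last two by $\partial_+$.

\subsection{(Step 2)}
Write
\[
f(z)=Y(G,z)G=\sum_{n\geq0}v_nz^{n-3},\qquad v_n\in A_n,\qquad \theta=\ell_0-2h .
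\]
Let $\mathcal N_k$ be the $R$-span of the monomials of degree $k$ in
$\ell_{-1},\ell_{-2},\dots$.

\begin{lemma}\label{lem:ward}
For $n\geq0$ there are operators $P_{n,k}\in\mathcal N_k\cdot R[\theta]$, independent of
$A$, such that
\begin{equation}\label{eq:ward}
W_{(n)}v_s=\sum_{k\geq0}P_{n,k}\,v_{s+3-n-k}\qquad\text{for all } s\in\ZZ .
\end{equation}
Moreover $P_{2,0}=p(\theta):=(\theta+2h)(\theta-\rho)(\theta-1+\rho)$.
\end{lemma}

\begin{proof}
For a Virasoro descendant $a$ of $G$ at level $j$, and for $k\geq2$, we have
\begin{align}
zY(\ell_{-1}a,z)G&=(\theta-j)Y(a,z)G,\label{eq:theta}\\
Y(a,z)\ell_{-1}G&=\ell_{-1}Y(a,z)G-Y(\ell_{-1}a,z)G,\notag\\
Y(\ell_{-k}a,z)G&=\sum_{i\geq k}\tbinom{i-2}{k-2}z^{i-k}\ell_{-i}Y(a,z)G
 +(-1)^kY(a,z)\big(z^{1-k}\ell_{-1}+(k-1)hz^{-k}\big)G .\notag
\end{align}
Substitute \eqref{eq:null} into
\[
W_{(n)}f(z)=\sum_j\tbinom nj z^{n-j}Y(W_{(j)}G,z)G+Y(G,z)W_{(n)}G .
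\]
In the last term, commute the Virasoro modes to the left. The three rules then give
\eqref{eq:ward}.

To find $P_{2,0}$, discard the terms with some $\ell_{-i}$ on the left. For $a$ at
level $j$, the series $z^jY(a,z)G$ becomes a polynomial in $\theta$ applied to $f(z)$:
\[
\begin{array}{c|ccccc}
a&\ell_{-1}^2G&\ell_{-2}G&\ell_{-1}^3G&\ell_{-2}\ell_{-1}G&\ell_{-3}G\\ \hline
&\theta(\theta-1)&h-\theta&\theta(\theta-1)(\theta-2)&\theta(h+1-\theta)&\theta-2h
\end{array}
\]
The two terms containing $W_{(2)}G$ add up to $2u\ell_{-1}f(z)$. Hence
\begin{align*}
P_{2,0}&=\theta(\theta-1)(\theta-2)+b_2\theta(h+1-\theta)+b_3(\theta-2h)
+2a_1\theta(\theta-1)+2a_2(h-\theta)\\
&=(\theta+2h)(\theta^2-\theta-g),
\end{align*}
where we used the formulas for $a_1,a_2,b_3$ in the proof of Lemma \ref{lem:W}. Finally
$g=\rho(\rho-1)$.
\end{proof}

\begin{lemma}\label{lem:sectors}
Each $v_n$ is a sum of vectors $v^\sigma_{ij}$, for $\sigma=0,1,2$ and $i,j\geq0$, of
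the respective biweights
\[
(i,j),\qquad(2h_++\rho+i,\ 2h_-+1-\rho+j),\qquad(2h_++1-\rho+i,\ 2h_-+\rho+j).
\]
Put $r_0=-2h$, $r_1=\rho$, $r_2=1-\rho$. For $i\geq1$, the element $p(r_\sigma+i)$ is a
unit of $R$ and
\begin{equation}\label{eq:rec}
p(r_\sigma+i)\,v^\sigma_{ij}=W_{(2)}v^\sigma_{i-1,j}-\sum_{k\geq1}P_{2,k}v^\sigma_{i-k,j}.
\end{equation}
For odd $i$ we also have
\begin{equation}\label{eq:parity}
2v^\sigma_{ij}=\sum_{k=1}^i\frac{(-1)^{i-k}}{k!}\,\partial_+^kv^\sigma_{i-k,j}.
\end{equation}
\end{lemma}

\begin{proof}
Extend scalars, and decompose the $v_n$ into generalized eigenvectors of $L_0^\pm$. All
operators in \eqref{eq:ward} commute with $L_0^-$, so we may fix its generalized
eigenvalue. The eigenvalues of $\theta$ that occur then lie in one class modulo $\ZZ$.
By admissibility, this class contains at most one root of $p$, and the roots are simple.

By \eqref{eq:ward} with $n=2$, the first nonzero component is killed by $p(\theta)$. So
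it is an eigenvector of $\theta$, and its eigenvalue is a root $r$ of $p$. Each later
component is obtained from the earlier ones by inverting $p(\theta)$, so it is an
eigenvector too. The same holds for the sign $-$.

The two roots attached to a component must have an integral sum, since the total weight
is an integer and $2h_++2h_-=3$. Admissibility leaves only the pairs $(-2h_+,-2h_-)$,
$(\rho,1-\rho)$ and $(1-\rho,\rho)$. This proves the first assertion and \eqref{eq:rec}.

Skew-symmetry gives $e^{z\partial_+}f(-z)=-e^{-z\partial_-}f(z)$. As $\partial_-$ commutes
with the operators in \eqref{eq:ward}, the coefficients of $e^{z\partial_+}f(-z)$ also
satisfy \eqref{eq:ward}. Fix $\sigma$ and $j$, and put $\phi(z)=\sum_iv^\sigma_{ij}z^i$.
The coefficients of $\phi(z)$ and of $e^{z\partial_+}\phi(-z)$ both satisfy
\eqref{eq:rec}, and the constant terms agree. Hence the two series are equal, which
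gives \eqref{eq:parity}.
\end{proof}

\subsection{(Step 3)}
From now on $A$ is a product, as in Theorem \ref{thm:rec}. Put $U_i^+=v^0_{i0}$ and
$U^-_j=v^0_{0j}$. Then $U_0^\pm=C\vac$, $U^\pm_1=0$, $U^\pm_2=2L^\pm$ and
$U^\pm_3=\partial L^\pm$. By \eqref{eq:rec}, $U_i^\pm$ lies in the $R$-subalgebra
$\mathcal A^\pm$ generated by $L^\pm,W^\pm$.

Let $\cS$ be the smallest $R$-submodule of $A$ that is closed under $\partial$ and
normally ordered products, and contains $\vac$ and the elements
\begin{equation}\label{eq:gens}
U^+_{2k},\quad U^-_{2k}\quad(k\geq1),\qquad\partial_+^kG\quad(k\geq0).
\end{equation}
These elements have the weights \eqref{eq:type}, so $\cS_0=R\vac$. Also, $\cS$ is stable
under the derivations $\partial_\pm$.

\begin{lemma}\label{lem:chiral}
The algebra $\mathcal A^\pm$ and the $\mathcal A^\pm$-module $M^\pm$ generated by $G$ are
contained in $\cS$.
\end{lemma}

\begin{proof}
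Filter $\mathcal A^+$ and $M^+$ by letting $F_k$ be the span of the vectors obtained from
$\vac$, respectively $G$, by modes of $L^+$ and at most $k$ modes of $W$. Then
$\operatorname{gr}\mathcal A^+$ is a vertex algebra generated by $L^+$ and the class
$\bar W$ of $W$, and $\operatorname{gr}M^+$ is a module over it.

By \eqref{eq:rec} and \eqref{eq:parity}, we have $U^+_{2k+2},U^+_{2k+3}\in F_k$. Let
$\bar U_{2k+2}$ be the class of $U^+_{2k+2}$ in $F_k/F_{k-1}$. Since
$W_{(2)}\partial L^+=8W$, the recursion gives $p(4-2h)\bar U_4=8\bar W$. By
\eqref{eq:ward} and \eqref{eq:parity},
\[
\bar W_{(n)}\bar U_{2k+2}\in R[\partial]\,\bar U_{2k+4}\qquad(n\geq0).
\]
So the Lie conformal algebra $\mathfrak r$ generated by $\bar W$ is contained in
$\sum_{k\geq1}R[\partial]\bar U_{2k+2}$. It is normalized by $L^+$, because $W$ is
primary. By \eqref{eq:null}, the nonnegative modes of $\bar W$ kill $G$ in
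$\operatorname{gr}M^+$, hence so do those of $\mathfrak r$.

Now apply the PBW theorem to the Lie algebra of modes of $L^+$ and $\mathfrak r$. It shows
that $\operatorname{gr}\mathcal A^+$ and $\operatorname{gr}M^+$ are spanned by products of
negative modes applied to $\vac$ and to the $\partial_+^iG$, respectively. Induction on the
filtration proves the claim for $+$. The proof for $-$ is the same, since
$\partial_-^iG\in\cS$.
\end{proof}

\subsection{(Step 4)}

\begin{lemma}\label{lem:allv}
Every $v^\sigma_{ij}$ lies in $\cS$.
\end{lemma}

\begin{proof}
Since $\mathcal A^+$ and $\mathcal A^-$ commute, \eqref{eq:rec} gives
$v^0_{ij}=C^{-1}:\!U_i^+U_j^-\!:$, which lies in $\cS$.

For $\sigma=1,2$ we use induction on $n=i+j$. If $i$ or $j$ is odd, apply
\eqref{eq:parity} or its analogue for $-$. There remain, for even $n$, the $n+2$ vectors
$v^\sigma_{i,n-i}$ with $i$ even. They are components of $v_{n+4}$, and the other
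components are already in $\cS$. By \eqref{eq:theta},
\begin{equation}\label{eq:falling}
\theta(\theta-1)\cdots(\theta-k+1)\,v_{n+4}=(\partial_+^kG)_{(k-n-2)}G .
\end{equation}
For $0\leq k\leq n+1$ the right-hand side is a normally ordered product, so it lies in
$\cS$. The eigenvalues of $\theta$ on our $n+2$ vectors are $\rho+i$ and $1-\rho+i$, and
their pairwise differences are units of $R$. Inverting a Vandermonde matrix shows that
each vector lies in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Formula \eqref{eq:falling} holds for all $k\geq0$ and $n\in\ZZ$. So Lemma \ref{lem:allv}
gives $(\partial_+^kG)_{(r)}G\in\cS$ for all $k,r$. As $\partial_+$ is a derivation
preserving $\cS$, we get $(\partial_+^kG)_{(r)}\partial_+^lG\in\cS$. By Lemma
\ref{lem:chiral}, the products of the $U^\pm_{2k}$ with each other lie in $\cS$. So do
\[
(U^+_{2k})_{(r)}\partial_+^lG\in M^+\qquad\text{and}\qquad
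(U^-_{2k})_{(r)}\partial_+^lG\in\partial_+^lM^- .
\]
Thus the OPEs of the elements \eqref{eq:gens} close in $\cS$. The Wick formula,
skew-symmetry and induction on the sum of the weights show that $\cS$ is a vertex
subalgebra, strongly generated by \eqref{eq:gens}.

It contains $G$ and $L^\pm$. Conversely, $U_i^\pm$ is obtained from $v_i$ by applying a
polynomial in $L_0^+$ with coefficients in $R$. Hence $\cS$ is the subalgebra generated by
$G,L^\pm$.
\end{proof}

\section{Orthosymplectic SUSY Y-algebras}\label{sec:Y}

\subsection{Definition}
Fix $(d,e)$, and put $\varsigma=(-1)^d$ and $m=1+\varsigma e$. Let $V_d$ be the
irreducible $\osp(1|2)$-module of dimension $2d+1$ whose zero weight vector is even. It
has superdimension $\varsigma$ and an invariant supersymmetric form.

Let $E$ be the orthosymplectic space of superdimension $m$ of the form $\CC^{m|0}$,
$\CC^{0|2r}$ or $\CC^{1|2r}$. The finite-dimensional representations of
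$\sO=\mathrm{OSp}(E)$ are completely reducible. Put
\[
\g=\osp(V_d\oplus E)\supset\fa=\osp(E),\qquad (a|b)=\tfrac12\operatorname{str}(ab),
\qquad k+h^\vee=\varsigma\psi,
\]
where $h^\vee=m+\varsigma-2$. Let $f\in\g$ be the odd nilpotent given by the action of
$\osp(1|2)$ on $V_d$. The SUSY W-algebra $W^k_{N=1}(\g,f)$ of \cite{MRS} contains a SUSY
affine algebra $V_{N=1}(\fa)$ of the same shifted level $\varsigma\psi$. We define
\[
\cY=\cY^\psi(d,e)=\operatorname{Com}\big(V_{N=1}(\fa),\,W^k_{N=1}(\g,f)\big)^{\sO}.
\]
It has a superconformal vector $G$, the difference of those of $W^k_{N=1}(\g,f)$ and
$V_{N=1}(\fa)$ \cite[Section 4.4]{LSS}.

We use the following result \cite[Theorem 1.1]{LSS}. For a basic simple Lie superalgebra
$\g$, $k\neq-h^\vee$ and $F=-\frac12[f,f]$,
\[
W^k_{N=1}(\g,f)\simeq W^k(\g,F)\otimes\mathcal F(\g^f_0).
\]
Here $\g_0^f$ is the centralizer of $\osp(1|2)$, and $\mathcal F$ denotes free
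superfermions of weight $\frac12$. For $f=0$ this is the decomposition of \cite{KT}. The
isomorphism is given by formulas natural in $(\g,f)$, so it is $\sO$-equivariant.
Cancelling $\mathcal F(\fa)$, we obtain
\[
\cY=\operatorname{Com}(V(\fa),\cV)^{\sO},\qquad
\cV=\begin{cases}W^k(\g,F)&d\geq1,\\ V^k(\g)\otimes\mathcal F(E)&d=0,\end{cases}
\]
where $V(\fa)$ is the affine subalgebra. In this section, $\lambda$ and $\rho$ are given
by \eqref{eq:curve}.

\begin{lemma}\label{lem:c}
The central charge of $\cY$ is $\frac32C$, where $C=(d+1-e/\psi)(e+1-d\psi)$ is the value
of \eqref{eq:param}.
\end{lemma}

\begin{proof}
Let $\g=\bigoplus\g_j$ be the grading by the Cartan element $x$ of $\osp(1|2)$. By
\cite{Song}, the SUSY W-algebra has central charge
\[
\tfrac32\operatorname{sdim}\g_0+12\sum_{j>0}j\operatorname{sdim}\g_j
-\frac{h^\vee\operatorname{sdim}\g}{k+h^\vee}-12(k+h^\vee)(x|x).
\]
We multiply by $\frac23$ and subtract the same expression for $\fa$, with $x=0$. Since
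$(x|x)=\varsigma d(d+1)/8$, the terms depending on $\psi$ are
$-e(e+1)/\psi-d(d+1)\psi$.

To the constant term, an irreducible $\osp(1|2)$-summand of $\g/\fa$ contributes $\pm$ its
dimension, according to the parity of its highest weight vector. So $V_d\otimes E$
contributes $(\varsigma+e)(2d+1)$. The algebra $\osp(V_d)$ contributes the first $d$ terms
of $5-7+13-15+\cdots$, that is, $-d$ for even $d$ and $3d+2$ for odd $d$. In both cases the
total is $2de+d+e+1$.
\end{proof}

\subsection{The large level limit}
Put $\epsilon=\psi^{-1/2}$, $\cO=\CC[[\epsilon]]$ and $\KK=\CC((\epsilon))$. We work over
$\KK$. A \emph{linear field} is a linear combination of $\vac$ and derivatives of
generators. The following is the large level limit of \cite[Section 3]{CL}, in the form
that we need.

\begin{lemma}\label{lem:limit}
The algebra $\cV$ has an $\sO$-stable $\cO$-form $\cV_\cO$, freely generated by
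\begin{enumerate}[\rm(i)]
\item the currents of $\fa$, multiplied by $\epsilon$;
\item invariant even fields of weights $2,4,\ldots\leq d$ and $2,4,\ldots\leq d+1$, and
invariant odd fields of weights $\frac32,\frac52,\dots,d+\frac12$;
\item two multiplets $\Phi,\Psi\simeq E$ of weights $\frac{d+1}2$ and $\frac{d+2}2$.
\end{enumerate}
For generators $a,b$ and $n\geq0$,
\begin{equation}\label{eq:quasi}
a_{(n)}b=\text{scalar}+\epsilon\cdot(\text{linear field})+O(\epsilon^2).
\end{equation}
The reduction of $\cV_\cO$ modulo $\epsilon$ is a simple free field algebra. The vectors
killed by the positive modes of the currents form a direct summand $\cV^+_\cO$, whose
reduction is the algebra generated by {\rm(ii)} and {\rm(iii)}.
\end{lemma}

\begin{proof}
For $d=0$, multiply all currents by $\epsilon$. For $d\geq1$, take the reduced BRST complex
of \cite{KW,DK}, and multiply each of its generators of weight $\Delta$ by
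$\epsilon^{2\Delta-1}$. The brackets of these generators have the form \eqref{eq:quasi}. On
generators the differential is $Q_0+\epsilon Q_1+O(\epsilon^2)$, with $Q_0$ linear and $Q_1$
at most quadratic.

Here $Q_0$ is the Koszul differential of a map
$\CC[\partial]\otimes\g_{\leq1/2}\to\CC[\partial]\otimes\g_{<0}$ that equals
$\operatorname{ad}F$ modulo $\partial$. This map is surjective, it is split by means of the
$\mathfrak{sl}_2$-action, and its kernel is isomorphic to $\CC[\partial]\otimes\g^F$. The
homological perturbation lemma therefore realizes the W-algebra as a direct summand of the
complex. It is freely generated by elements $a_0+\epsilon a_1+O(\epsilon^2)$ indexed by a basis of
$\g^F$, with $a_0$ linear and $a_1$ at most quadratic. This gives \eqref{eq:quasi}. The
decomposition $\g=\fa\oplus\osp(V_d)\oplus V_d\otimes E$ gives the list of generators.
Simplicity of the limit is proved in \cite[Section 3]{CL}.

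The Sugawara operator $L_0^{\fa}$ preserves $\cV_\cO$. Modulo $\epsilon$ it is the weight
operator of the free fields (i), with eigenvalues in $\ZZ_{\geq0}$. Let $\cV_\cO^+$ be the
summand on which its eigenvalues are $\equiv0$ modulo $\epsilon$. Positive modes of currents
lower these eigenvalues, so they kill $\cV_\cO^+$. Conversely, on a vector killed by the
positive modes, $L_0^\fa$ acts as a Casimir operator times $O(\epsilon^2)$. So such a vector
lies in $\cV^+_\cO$.
\end{proof}

Thus $\cY_\cO=(\cV^+_\cO)^\sO$ is an $\cO$-form of $\cY$, and its reduction is
\[
\cY^\infty=\mathcal B\otimes\langle\Phi,\Psi\rangle^\sO ,
\]
where $\mathcal B$ is generated by the fields (ii). This algebra is simple, being the
invariant part of a simple algebra under a completely reducible action. Hence
\emph{$\cY$ is simple}.

By the first fundamental theorem of invariant theory \cite{LZ}, the second factor is
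strongly generated by the \emph{bilinears} $\partial^ia\cdot\partial^jb$ with
$a,b\in\{\Phi,\Psi\}$. The dot denotes the invariant contraction. Modulo total derivatives,
$\Phi\cdot\partial^j\Phi$ gives one field in each even weight $>d$, and
$\Psi\cdot\partial^j\Psi$ gives one in each even weight $>d+1$. The fields
$\Phi\cdot\partial^j\Psi$ give one in each weight $d+\frac32+j$. Together with (ii), this is
the list \eqref{eq:type}. There are no relations in a given weight if $m\gg0$.

In particular $\dim\cY_{3/2}=1$ and $\dim\cY_2=2$, and the forms on $\cY^\infty_{3/2}$ and
$\cY^\infty_2$ are nondegenerate. Indeed, bilinears occur in these weights only for
$d\leq1$. In that case $m\neq0$, and their norms are nonzero multiples of $m$.

\subsection{The two Virasoro vectors}
Suppose $m\neq0$, and consider the $\cY$-module $N=\operatorname{Hom}_\sO(E,\cV^+)$. By
\cite{LZ}, its limit is spanned by products of invariants with derivatives of $\Phi$ and
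$\Psi$. So $N$ has dimensions at most $1,1,1,2$ at levels $0,\frac12,1,\frac32$. We denote
its lowest vector again by $\Phi$. Subtracting the Sugawara weight, we find that $\Phi$ has
conformal weight
\[
\delta=\frac{d+1}2-\frac e{2\psi}=\frac{\rho-\lambda}{2\rho}.
\]

\begin{lemma}\label{lem:mark}
If $m\neq0$, then $\cY$ has a marking with parameters $(\lambda,\rho)$ such that
$L^+_{-1}\Phi=0$.
\end{lemma}

\begin{proof}
Since $\dim\cY_2=2$ and $L_{-1}\Phi\neq0$, the vectors $V\in\cY_2$ with $V_{-1}\Phi=0$ form
a line. Applying $L_1$ gives $V_0\Phi=0$. So $V_n\Phi=0$ for all $n\geq-1$, and the same
holds for $V\circ V$. Hence $V\circ V=\gamma V$ for some $\gamma$.

Let $V_0G=\eta G$. If $\eta=0$, then $(V,L)=0$ by \eqref{eq:eta}, and
$(V,V)=\gamma(V,L)=0$. This contradicts nondegeneracy, so $\eta\neq0$.

Put $\Phi'=G_{-1/2}\Phi$. We have
\[
[V_n,G_r]=(V_{-1}G)_{n+r}+(n+1)\eta\,G_{n+r},
\]
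and $(V_{-1}G)_{-1/2}=[V_{-1},G_{1/2}]$ kills $\Phi$. Hence $V_0\Phi'=\eta\Phi'$.

The three vectors $G_{-3/2}\Phi$, $L_{-1}\Phi'$, $V_{-1}\Phi'$ at level $\frac32$ are
linearly dependent. Apply $\frac1{2\delta}G_{3/2}$, $L_1$, $V_1$ to them, and read off the
coefficients of $\Phi,\Phi',\Phi'$. This gives
\[
0=\det\begin{pmatrix}1+C/2\delta&2&2\eta\\2&2\delta+1&2\eta\\2\eta&2\eta&2\gamma\eta\end{pmatrix}
=\frac{2\eta\lambda}{\rho(\rho-1)}\big((2-\lambda)\gamma-2\eta\big),
\]
where we used $C/2\delta=1+\lambda/(\rho-1)$. As $\lambda\neq0$, we get $\eta=\gamma h_+$.
So $L^+=V/\gamma$ is an idempotent, and its central charge is $Ch_+$ by \eqref{eq:eta}.
\end{proof}

\subsection{Interpolation in the rank}
Fix $d$. The complex, the splitting and the projection in the proof of Lemma
\ref{lem:limit} are built from the form on $E$ by tensor operations. They depend on $m$
only through the loop value and $h^\vee$. We may therefore replace $E$ by the generating
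object of Deligne's category $\underline{\operatorname{Rep}}(O_t)$ over $\CC[t]$
\cite{Del}. The morphisms in this category are combinations of Brauer diagrams.

Taking morphisms from the unit object, we obtain a vertex algebra $\bY=\bY^{(d)}$ over
$\CC[t][[\epsilon]]$, whose weight spaces are free modules of finite rank. For each
$m\in\ZZ$, setting $t=m$ gives a homomorphism $\bY\to\cY_\cO$. It is surjective by
\cite{LZ}, and $\bY_n/(t-m)\bY_n\to(\cY_\cO)_n$ is bijective for $m\gg n$. In particular,
\emph{$\bY$ has character $\chi(q)$}.

A polynomial identity in $t,\epsilon$ and the structure constants of $\bY$ holds as soon as
it holds for all large $m$. Let $\Lambda_m=\overline\KK[[t-m]]$. Over this ring, we define
$\lambda$ by \eqref{eq:curve} with $e=\varsigma(t-1)$.

\begin{lemma}\label{lem:interp}
The algebra $\bY\otimes\Lambda_m$ has a superconformal vector and a marking with parameters
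$(\lambda,\rho)$. They specialize at $t=m$ to $G$ and to a marking of $\cY$, which is that of
Lemma \ref{lem:mark} if $m\neq0$.
\end{lemma}

\begin{proof}
Specialization at $t=m$ is bijective in weights $\frac32$ and $2$, and the forms are
nondegenerate there. So we can normalize a generator $G$ of weight $\frac32$ by
$G_{(2)}G=C$. It is superconformal, because the identities expressing this hold for all large
$m$.

Let $V$ generate $L^\perp$ in weight $2$, and write $V\circ V=\alpha L+\beta V$. Then $\alpha$
is a unit. By Lemma \ref{lem:mark}, the identity $h_+h_-\beta^2=(h_+-h_-)^2\alpha$ holds for
all large $m$, hence it holds in $\Lambda_m$. For our labels, $h_+h_-(h_+-h_-)$ is a unit. So
we can rescale $V$ to get $\beta=h_--h_+$ and $\alpha=h_+h_-$. Then
\begin{equation}\label{eq:Lpm}
L^\pm=\tfrac23(h_\pm L\pm V)
\end{equation}
is a marking. It is the only one with these parameters, since $h_+\neq h_-$.
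\end{proof}

\subsection{Weak generation}

\begin{proposition}\label{prop:gen}
The algebra $\cY$ is generated by $G,L^+,L^-$.
\end{proposition}

\begin{proof}
Let $\cY'$ be the subalgebra they generate, and let $K\subset\cY^\infty$ be the reduction of
$\cY'\cap\cY_\cO$. Then $K$ is a subalgebra with the same character as $\cY'$. It is
therefore enough to show $K=\cY^\infty$.

\emph{(a) The operators $G_{\pm1/2}$ and $L^\pm_n$, $|n|\leq1$, preserve $\cV_\cO$, and their
reductions preserve linear fields.}
The vectors $G$, $L$ and $V$ of \eqref{eq:Lpm} have norms $C$, $c/2$ and $ch_+h_-/2$. The
forms on $\cY_\cO$ are unimodular in these weights, so the norms determine the orders of the
poles in $\epsilon$.

For $d=0$, all three vectors lie in $\cY_\cO$ and reduce to bilinears. For $d\geq1$, the
vector $\epsilon G$ is a unit multiple of a generator. By \eqref{eq:quasi}, $\epsilon L$ then
reduces to a linear field. For $d=1$ we have $V\in\cY_\cO$. For $d\geq2$ we have
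$\epsilon V\in\cY_\cO$, and its reduction is linear.

Thus each of $G,L^\pm$ has the form $\epsilon^{-1}a+b$. Here $a$ is a combination of the
generators (ii), and $b\in\cV_\cO$ is at most quadratic modulo $\epsilon$. The modes of $a$ in
question vanish modulo $\epsilon$, because there is no invariant generator of weight $\leq1$.
Now (a) follows from \eqref{eq:quasi}. The reductions of these operators preserve $K$.

\emph{(b) $K$ contains $\mathcal B$, and $\partial_-^dG\in\cY_\cO$.}
For $d=0$ there is nothing to prove, so let $d\geq1$. The reduction $\bar G$ of $\epsilon G$
is a lowest weight vector for $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, of biweight
$(\frac{d+2}2,\frac{1-d}2)$. So the linear fields $\partial_+^i\partial_-^j\bar G$ with $j<d$
are linearly independent. By counting dimensions, they span the odd linear fields of
$\mathcal B$. The biweight of $\partial_-^d\bar G$ does not occur among them, so
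$\partial_-^d\bar G=0$. This means that $\partial_-^dG\in\cY_\cO$.

For an even linear field $a\in\mathcal B$ of weight $n>0$, the fields $G_{\pm1/2}a$ are odd
and linear. Hence
\begin{equation}\label{eq:GG}
2na=G_{1/2}(G_{-1/2}a)+G_{-1/2}(G_{1/2}a)\in K .
\end{equation}
This proves (b), and the proposition when $m=0$. Assume now that $m\neq0$.

\emph{(c) $K$ contains $\Phi\cdot\Psi$.}
Let $a\in\cY_{d+1/2}$. In $N$ we have $a_{(d)}\Phi=0$ for weight reasons, so
$(\partial_+a)_{(d)}\Phi=[L^+_{-1},a_{(d)}]\Phi=0$ by Lemma \ref{lem:mark}. Therefore
\[
(\partial_-^dG)_{(d)}\Phi=(\partial^dG)_{(d)}\Phi=(-1)^dd!\,\Phi' .
\]
The reduction of $\Phi'$ is a nonzero multiple of $\Psi$, because $G_{1/2}\Phi'=2\delta\Phi$.
So the reduction of $\partial_-^dG$ does not commute with $\Phi$, and hence is not in
$\mathcal B$. Since $\cY^\infty_{d+3/2}=\mathcal B_{d+3/2}\oplus\CC\,\Phi\cdot\Psi$, (c) follows
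from (b).

\emph{(d) $K$ contains all bilinears.}
In the limit, $\partial_+\Phi=0$, and by (a) $\partial_+\Psi$ is a multiple of $\partial\Psi$.
This multiple is nonzero, since $L_1L^+_{-1}\Phi'=2h_+\Phi'$. So $K$ contains every
$\Phi\cdot\partial^j\Psi$, and hence all odd bilinears. By (a), the operators $G_{\pm1/2}$
map even bilinears to odd ones. Thus \eqref{eq:GG} gives the even bilinears as well.
\end{proof}

\section{The universal algebra}

\subsection{Proofs of the main theorems}
Let $\FF$ be the fraction field of $\Lambda_m$. By Lemma \ref{lem:interp},
$\bY^{(d)}_\FF=\bY^{(d)}\otimes\FF$ is a marked $N=1$ VOA with character $\chi(q)$. Its
parameters are algebraically independent over $\CC$, so it is admissible.

It is also simple and generated by $G,L^\pm$. Indeed, in each weight these properties say
that certain matrices have full rank. They have full rank at all large $t\in\ZZ$, by the
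simplicity of $\cY$ and Proposition \ref{prop:gen}.

\begin{proposition}\label{prop:words}
For each word $\omega$ of weight $0$ there is a unique $\langle\omega\rangle\in R_0$ such that
$\omega$ takes the value $\langle\omega\rangle(\lambda,\rho)$ in every admissible algebra.
\end{proposition}

\begin{proof}
Let $\langle\omega\rangle$ be the value of $\omega$ in $\bY^{(0)}_\FF$. For $d=0$ and large $m$,
we have $\cV=V^k(\mathfrak{so}_{m+1})\otimes\mathcal F(\CC^m)$ with $k=\psi-m+1$. Up to a
constant, $G$ is $\psi^{-1/2}$ times the contraction of the fermions with the currents
orthogonal to $\mathfrak{so}_m$. By Lemma \ref{lem:mark}, $L^+$ is the difference of the
Sugawara vectors of $V^k(\mathfrak{so}_{m+1})$ and $V^k(\mathfrak{so}_m)$.

The denominators in $L^\pm$ are therefore $\psi$ and $\psi-1$. A nonzero word of weight $0$
contains $G$ an even number of times, and its value is a sum over Brauer diagrams. Hence
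\[
\langle\omega\rangle\in\CC[t,\psi^{\pm1},(\psi-1)^{-1}]=R_0,
\]
where the equality uses $\psi=\rho/(\rho-1)$ and $t=1+\lambda/(\rho-1)$.

Now let $A$ be admissible. Theorem \ref{thm:rec} for $A\times\bY^{(0)}_\FF$ shows that the two
values of $\omega$ are images of one element of $R$. As $R\to\FF$ is injective, this element is
$\langle\omega\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Define $\cW^{N=1}_\infty$ to be the $R_0$-subalgebra of $\bY^{(0)}_\FF$ generated by $G,L^\pm$.
Its weight zero space is $R_0$ by Proposition \ref{prop:words}. The words span
$\bY^{(0)}_\FF$, and their pairings lie in $R_0$. Hence over the fraction field of $R_0$ our
algebra is simple, with character $\chi(q)$. It is strongly generated by \eqref{eq:gens}, and
the character shows that it is freely generated.

Remove from the plane the non-admissible curves and, for each weight, the zero locus of a
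maximal nonzero minor of the Gram matrix of words. At the remaining points,
$\cW_{\lambda,\rho}$ has character $\chi(q)$. It is then freely generated of type
\eqref{eq:type} by Theorem \ref{thm:rec}.

The algebra $\bY^{(0)}_\FF$ is also admissible with parameters $(\lambda,1-\rho)$. After
exchanging $L^+$ and $L^-$, it is admissible with parameters $(1-\lambda,\rho)$. By Proposition
\ref{prop:words},
\[
\langle\omega\rangle(\lambda,\rho)=\langle\omega\rangle(\lambda,1-\rho)
=\langle\omega'\rangle(1-\lambda,\rho)
\]
in $R_0$, where $\omega'$ is $\omega$ with $L^\pm$ exchanged. A simple quotient is determined by
these values, so the symmetries hold at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:words}, the words of weight $0$ take the same values in $A$ and in
$\cW_{\lambda,\rho}$. This is the first assertion. In the second, a subalgebra of $A$ surjects
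onto $\cW_{\lambda,\rho}$, which has the same character as $A$. So the subalgebra is $A$, and
the surjection is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:words} for $\bY^{(d)}_\FF$, a word $\omega$ of weight $0$ takes the
value $\langle\omega\rangle(\lambda,\rho)$ in $\bY^{(d)}\otimes\Lambda_m$. Since
$\langle\omega\rangle\in R_0$, we may set $t=m$, even when the resulting parameters are not
admissible. So the same formula holds in $\cY^\psi(d,e)$. This algebra is simple and generated
by $G,L^\pm$, hence it is $\cW_{\lambda,\rho}$.

We have worked over $\overline\KK$. The values of words are rational functions of $\psi$, and
simplicity and generation are countably many rank conditions. So the conclusion holds for all
complex $\psi$ outside a countable set.

The substitution $\psi\mapsto1/\psi$ sends $\rho$ to $1-\rho$. Combined with
$(d,e)\mapsto(e,d)$, it fixes $\lambda$. Combined with $(d,-e-1)\mapsto(e,-d-1)$, it sends
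$\lambda$ to $1-\lambda$. The dualities now follow from Theorem \ref{thm:A}.
\end{proof}

\subsection{Principal W-algebras}
When $\dim E\leq1$, the nilpotent $F$ is principal and $\fa=0$. Theorem \ref{thm:C} then takes
the following form, where $\ZZ_2=\mathrm O(1)$.

\begin{corollary}\label{cor:principal}
For generic $\psi$ and $n\geq1$, with $n\geq2$ in the last isomorphism, we have
\begin{align*}
W^k(\osp(2n+1|2n))&\simeq\cY^{1/\psi}(0,-2n-1),&
W^k(\osp(2n+2|2n))^{\ZZ_2}&\simeq\cY^{1/\psi}(0,2n),\\
W^k(\osp(2n|2n))^{\ZZ_2}&\simeq\cY^{1/\psi}(0,2n-1),&
W^k(\osp(2n-1|2n))&\simeq\cY^{1/\psi}(1,2n-1).
\end{align*}
Here $k+h^\vee=\psi$ in the first row and $k+h^\vee=-\psi$ in the second.
\end{corollary}

The first three right-hand sides are the $N=1$ coset of $\osp(1|2n)$ by $\mathfrak{sp}(2n)$,
and the orbifolds of the $N=1$ cosets of $\mathfrak{so}(r+1)$ by $\mathfrak{so}(r)$ for $r=2n+1$
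and $r=2n$. These are the identifications predicted in \cite[Section 5]{CV}. The fourth is the
coset of the minimal W-algebra of $\osp(1|2n)$ by its affine $\mathfrak{sp}(2n-2)$. It gives a
coset realization of the one principal family for which \cite{CV} did not propose one.

\end{document}
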